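\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Strong coupling constant extraction from $Z$+jets observables\\ without parton distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the strong coupling constant can be extracted from $Z$+jets events with no input on the parton distribution functions (PDFs) and no PDF fit. At any fixed order in QCD we construct infrared-safe event weights for which $\as$ is the root of a polynomial with measured coefficients. The PDFs cancel identically to that order, and the result depends on neither the factorisation scale nor the luminosity. The construction rests on a proof that $Z/\gamma^*$+3 jets production separates all 17 classes of partonic channels at tree level, which lower multiplicities do not. We give NLO and NNLO formulae that need only existing calculations, and we derive the weights with the smallest leading-order variance. No data are analysed and no new numerical value of $\as$ is claimed.
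\end{abstract}

\maketitle

\section{Introduction}

At a hadron collider the strong coupling constant always appears together with the parton distributions. Johnson and Ma\^{\i}tre~\cite{JM} showed that processes starting at high powers of the coupling can be used to measure it, and obtained $\as(M_Z)=0.1178^{+0.0051}_{-0.0043}$ from $Z+2,3,4$ jets at NLO. They took the PDFs from external fits, and for one PDF set the correlation with $\as$ was too strong for the extraction to work. Forte and Kassabov~\cite{FK} later showed that procedures of this type generally give an incorrect result unless the PDFs are determined along with $\as$ (see also~\cite{FRS}). More recent determinations reach NNLO or beyond and profile or refit the PDFs. The $Z$ transverse momentum gives $0.1183\pm0.0009$~\cite{ATLASpT} (for a discussion of this uncertainty see~\cite{CMT}), inclusive jets give $0.1176^{+0.0014}_{-0.0016}$~\cite{CMSjets}, and the MSHT global fit gives $0.1174\pm0.0013$~\cite{MSHT}. Such results depend on a PDF parametrisation, on DGLAP evolution and on the treatment of tensions between data sets~\cite{CT25}.

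The established way to reduce this dependence is to take a ratio, such as that of three- to two-jet rates~\cite{Wobisch,CMSR32} or of energy correlators~\cite{CMSEEC}. The cancellation is only partial, since numerator and denominator weight the partonic channels and momentum fractions differently~\cite{Chyla,Becciolini}. The physical-basis approach~\cite{Catani,Lappi} eliminates the PDFs exactly, but replaces them with measured deep inelastic structure functions.

In this work we make the cancellation exact at any fixed order, using only dilepton+jets events from a single data set. We do not know of an earlier hadron-collider observable for $\as$ with this property. Eliminating PDFs order by order in favour of observables is the idea of Refs.~\cite{Catani,Lappi}, and projecting out components of a distribution with event weights is a standard technique~\cite{DDF,sPlot}. What we add is the proof that three jets resolve every partonic channel, and the sum rules for $\as$ that follow from it. The improvement is in what the extraction has to assume. We have not evaluated the weights numerically, and we do not improve on the numerical precision of the values quoted above.

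\section{Extraction procedure}

An $n$-jet weight $w$ is a function of the momenta of two leptons and $n$ jets. The weighted cross section $W[w]$ is measured by summing $w$ over all $n$-element subsets of the jets in each event, summing over events, and dividing by the integrated luminosity $\mathcal L$. Our estimate $\hat\alpha$ of $\as\equiv\as(\mu_R)$ at N$^N$LO is a root of
\begin{equation}\label{eq:S}
\cS_N(\alpha)=\sum_n\alpha^{-n}\,W[u_n]+\sum_{l=1}^{N}\alpha^{\,l-3}\,W[v_l]\;.
\end{equation}
The $u_n$ are finitely many $n$-jet weights and the $v_l$ are three-jet weights. We set up the prediction in section~\ref{sec:theory}, prove the property of three-jet events that we need in section~\ref{sec:channels}, and construct the weights in section~\ref{sec:weights}.

\subsection{Theoretical prediction}\label{sec:theory}

We consider the QCD production of $Z/\gamma^*\to\ell^+\ell^-$ with jets, at lowest order in the electroweak couplings and with five massless flavours. Top quark effects are neglected beyond the cancellation of the axial anomaly. Jets are defined by the anti-$k_T$ algorithm~\cite{antikt} with radius $R$ and four-momentum recombination. Let $m$ be the dilepton mass, $P$ the total momentum of the leptons and the $n$ selected jets, and
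\[
\xi_{1,2}=(P^0\pm P^3)/E_{\rm cm}\;.
\]
We fix a number $x_0>0$ and call a weight \emph{admissible} if
\begin{itemize}
\item it is smooth and symmetric in the jets,
\item it is invariant under exchange of the two leptons and under reflection in a plane containing the beams,
\item it vanishes unless $m$ and the jet transverse momenta exceed positive thresholds, the jets are separated by more than $R$, and $\xi_1,\xi_2\ge x_0$.
\end{itemize}
Admissible weights are infrared and collinear safe and need no flavour tagging.

Our one dynamical assumption is the one made in every fixed-order extraction, namely collinear factorisation~\cite{CSS}. Up to power corrections,
\begin{equation}\label{eq:fact}
W[w]=\sum_{l\ge0}\as^{\,n+l}\sum_{a,b}\int dx_1dx_2\,f_a(x_1,\mu_F)f_b(x_2,\mu_F)\,K_{l}[w]_{ab}(x_1,x_2)\;,
\end{equation}
where the kernels $K_l[w]$ are obtained by integrating $w$ against the partonic cross sections, which are distributions in the lepton and jet momenta.

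The kernels have three properties that we will use. First, they are smooth in $x=(x_1,x_2)$. Indeed, a boost and a rescaling of all momenta move the whole $x$ dependence into $w$, the boson propagator, a power of $\hat s=x_1x_2E_{\rm cm}^2$ and logarithms of $\hat s/\mu_{R,F}^2$. Second, they vanish unless $x_1,x_2\ge x_0$, because momentum conservation gives $\xi_i\le x_i$.

Third, at every order they are invariant under permutations of the flavours within the types $U=\{u,c\}$ and $D=\{d,s,b\}$. By CP invariance and the symmetries of $w$ they also satisfy $K_{ab}=K_{\bar a\bar b}$. The 121 ordered pairs $(a,b)$ therefore fall into the 17 classes of Table~\ref{tab:classes}. We regard $K_l[w]$ as a vector with 17 components, and write the sum over channels in Eq.~(\ref{eq:fact}) as $L\cdot K_l[w]$. Each component of $L(x)$ is the sum of $f_af_b$ over a class.

\begin{table}
\caption{Classes of partonic channels. Each class includes the charge conjugate channels, and $\tau,\tau'\in\{U,D\}$ are the quark types.\label{tab:classes}}
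\begin{ruledtabular}
\begin{tabular}{lcccccc}
channel & $gg$ & $qg$, $gq$ & $q\bar q$ & $qq$ & $qq'$ & $q\bar q'$\\\hline
label & -- & $\tau$ & $\tau$ & $\tau$ & $\tau\tau'$ & $\tau\tau'$\\
number of classes & 1 & 4 & 2 & 2 & 4 & 4\\
\end{tabular}
\end{ruledtabular}
\end{table}

At Born level $\xi_i=x_i$ and
\begin{equation}\label{eq:born}
K_0[w](x)=\int d\Phi_n\,B^{(n)}(\Phi_n)\,w(\Phi_n)\;,
\end{equation}
where $\Phi_n$ is the phase space at fixed $x$. The components of $B^{(n)}$ are the squared tree amplitudes, including the flux and without the factor $\as^n$. They are summed over all assignments of partons to jets and averaged over lepton exchange and reflection.

\subsection{Separation of the partonic channels}\label{sec:channels}

\noindent\textbf{Proposition.} \emph{For $n\ge3$ and any $\hat s$, the 17 components of $B^{(n)}$ are linearly independent on every non-empty open subset of phase space. For $n=1$ the same holds for the six non-zero components. For $n\le2$ the 17 components are linearly dependent.}

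\medskip
Suppose that $\sum_{ab}\lambda_{ab}B^{(n)}_{ab}$ vanishes on an open set, with $\lambda_{ab}$ constant on each class. This function is real analytic away from the soft and collinear configurations. These have codimension at least two, so their complement is connected and the function vanishes everywhere. We may then integrate over the lepton angles, which gives an identity valid for all $0<m<\sqrt{\hat s}$. If $\lambda$ satisfies this integrated identity we call it \emph{$n$-null} at $\hat s$. We take singular limits of the identity, using the standard tree-level soft and collinear factorisation formulae~\cite{CS}.

A quark of type $\tau$ and chirality $h'$ couples to a lepton of chirality $h$ through
\[
g_\tau^{h'h}=Q_\tau Q_\ell+\chi\,z_\tau^{h'}z_\ell^{h}\;,\qquad
\chi=\frac{m^2}{\sin^2\theta_W\cos^2\theta_W\,(m^2-M_Z^2+iM_Z\Gamma_Z)}\;,
\]
with $z^L=T_3-Q\sin^2\theta_W$ and $z^R=-Q\sin^2\theta_W$. Let $c_\tau(m)=\sum_{h'h}|g_\tau^{h'h}|^2$. At $m=0$ we have $c_U=4c_D$. At $m=M_Z$, where $\chi$ is imaginary, $c_U-4c_D$ is a positive multiple of $\sum_{h'}[(z_U^{h'})^2-4(z_D^{h'})^2]\simeq0.14-4\times0.18$, which is not zero. Both functions are rational in $m^2$, so
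\begin{equation}\label{eq:c}
c_U(m)\ \text{and}\ c_D(m)\ \text{are linearly independent on every interval.}
\end{equation}

\emph{Step 1: one jet.} The channels $q\bar q$, $qg$ and $gq$ are proportional to $c_\tau(m)$ times, respectively~\cite{ESW},
\[
b_1=\frac{t^2+u^2+2m^2\hat s}{tu}\;,\qquad
b_2=-\frac{\hat s^2+t^2+2m^2u}{\hat s\,t}\;,\qquad
b_3=b_2|_{t\leftrightarrow u}\;.
\]
With $\Delta=\hat s-m^2=-t-u>0$ these read
\[
b_1=-\frac{\hat s^2+m^4}{\Delta}\Big(\frac1t+\frac1u\Big)-2\;,\qquad
b_2=-\frac{\Delta^2+m^4}{\hat s\,t}+\frac{2m^2-t}{\hat s}\;.
\]
Suppose $\sum_i\gamma_ib_i=0$ for all $t$. The term linear in $t$ gives $\gamma_2=\gamma_3$. The pole and the constant term then give
\[
\gamma_1\frac{\hat s^2+m^4}{\Delta}+\gamma_2\frac{\Delta^2+m^4}{\hat s}=0\;,\qquad
2\gamma_1=\gamma_2\frac{\Delta+4m^2}{\hat s}\;.
\]
These require opposite and equal signs respectively, so all $\gamma_i$ vanish. By Eq.~(\ref{eq:c}), a 1-null $\lambda$ vanishes on the six classes $q\bar q$, $qg$ and $gq$.

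\emph{Step 2: collinear limits.} Let $\lambda$ be $n$-null at $\hat s$. We take one jet collinear to the first beam and average over its azimuth. The leading singularity shows that
\[
\lambda'_{a'b}(z)=\sum_aP_{a'a}(z)\,\lambda_{ab}
\]
is $(n-1)$-null at $z\hat s$ for every $0<z<1$, where $P_{a'a}$ are the leading-order splitting functions. As $z\to1$ we have $(1-z)P_{a'a}\to2C_a\delta_{a'a}$, with $C_a$ the Casimir of parton $a$. Hence if all $(n-1)$-null vectors vanish on some class, so do all $n$-null vectors.

A 2-null $\lambda$ thus vanishes on the six classes of step 1, and $0=\lambda'_{qg}=P_{qq}\lambda_{qg}+P_{qg}\lambda_{gg}$ gives $\lambda_{gg}=0$. A 3-null $\lambda$ then vanishes on the same seven classes. It also follows that the case $n=3$ implies all $n>3$.

\emph{Step 3: a soft gluon.} Let $\lambda$ be 3-null. The only processes left are $ij\to\ell^+\ell^-ijg$, where $i$ and $j$ are quarks or antiquarks with $j\ne\bar\imath$. We give the incoming partons momenta $p_1,p_2$ and two of the jets momenta $p_3,p_4$, and let the momentum $k$ of the third jet become soft. The leading singularity is proportional to
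\[
\sum_{1\le a<b\le4}\frac{p_a\cdot p_b}{(p_a\cdot k)(p_b\cdot k)}\,\langle T_a\cdot T_b\rangle_\lambda\;,
\]
where $\langle T_a\cdot T_b\rangle_\lambda$ is the $\lambda$-weighted sum of colour-correlated two-jet Born terms.

The six eikonal factors are linearly independent functions of $k$. To see this, note that the $p_a$ are generically linearly independent, because the leptons take recoil, so that $y_a=p_a\cdot k$ are coordinates for $k$. Multiplying a linear relation by $y_1y_2y_3y_4$ gives a quadratic form with no $y_a^2$ terms that vanishes on the light cone. It must be a multiple of $k^2$. The coefficient of $y_1^2$ in $k^2$ is $2(p_2\cdot p_3)(p_2\cdot p_4)(p_3\cdot p_4)/\det(p_a\cdot p_b)\neq0$, so the multiple is zero. Hence every $\langle T_a\cdot T_b\rangle_\lambda$ vanishes.

We split the $\lambda$-weighted two-jet Born term into five pieces. The pieces $F_t^\pm$ have quark lines $1\to3$, $2\to4$, and the pieces $F_u^\pm$ have lines $1\to4$, $2\to3$. The sign is $+$ for two quarks or two antiquarks, and $-$ otherwise. The last piece, $F^E$, is the interference of the two assignments for identical quarks. On each piece the colour correlation is a number, the origin of the coherence patterns of Ref.~\cite{EMW}:
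\[
\begin{array}{c|ccccc}
 & F_t^+ & F_t^- & F_u^+ & F_u^- & F^E\\\hline
T_1\cdot T_2 & -1/3 & -7/6 & -1/3 & -7/6 & -5/3\\
T_1\cdot T_3 & 1/6 & 1/6 & -7/6 & -1/3 & 1/6\\
T_1\cdot T_4 & -7/6 & -1/3 & 1/6 & 1/6 & 1/6
\end{array}
\]
The entries $1/6$ express octet exchange, and each column sums to $-C_F$. The first four entries of the top row are $\sum d\,e^3/\sum d\,e^2$, where the dimensions and eigenvalues of $T_1\cdot T_2$ are $(d,e)=(6,\frac13),(3,-\frac23)$ for $qq$ and $(1,-\frac43),(8,\frac16)$ for $q\bar q$.

Adding the three vanishing rows shows that the five pieces sum to zero. Subtracting $1/6$ of this sum from the last two rows gives
\begin{equation}\label{eq:AB}
8F_t^++3F_t^-=0\;,\qquad 8F_u^++3F_u^-=0\;,\qquad 3F^E=5\,(F_t^++F_u^+)\;,
\end{equation}
where the third relation follows from the first two and the vanishing sum.

\emph{Step 4: the four-quark channels.} Let $\Lambda^\pm_{\tau\tau'}$ be the sum of $\lambda_{ij}$ over the pairs with types $\tau,\tau'$ and sign $\pm$, and let $\epsilon_\tau$ be the sum of $\lambda_{ii}$ over type $\tau$. Identical quarks interfere only if they have the same helicity. Therefore $F^E=E\sum_\tau\epsilon_\tau c_\tau$, with a function $E$ that does not depend on the couplings.

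Take $p_4$ collinear to $p_2$. The $F_u^\pm$ stay finite and $F^E$ grows at most like $(p_2\cdot p_4)^{-1/2}$. The $F_t^\pm$ have a $1/(p_2\cdot p_4)$ singularity, whose azimuthal average is proportional to $P_{gq}\,b_2\sum_{\tau\tau'}\Lambda^\pm_{\tau\tau'}c_\tau$. By Eq.~(\ref{eq:c}), the third relation in Eq.~(\ref{eq:AB}) makes the row sums of $\Lambda^+$ vanish, and the first then does the same for $\Lambda^-$. The limit $p_3\parallel p_1$ gives the same for the column sums. Thus
\[
\Lambda^\pm=\kappa^\pm\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]

Now multiply Eq.~(\ref{eq:AB}) by $m^2$ and let $m\to0$, so that the lepton pair becomes a real photon. The terms in $Q_\tau^2$ and $Q_{\tau'}^2$ cancel in $F^\pm_{t,u}$. Since $Q_U-Q_D=1$, what remains is $\pm\kappa^\pm$ times the interference between emission from the two lines with unit charges. Let the photon momentum $q$ become soft, and put $J_{ab}=p_b/(p_b\cdot q)-p_a/(p_a\cdot q)$. In terms of the invariants $s,t,u$ of the $2\to2$ scattering, and up to non-zero constants that are the same for the first two expressions,
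\[
F_t^\pm\propto\pm\kappa^\pm J_{13}\!\cdot\! J_{24}\,\frac{s^2+u^2}{t^2}\;,\quad
F_u^\pm\propto\pm\kappa^\pm J_{14}\!\cdot\! J_{23}\,\frac{s^2+t^2}{u^2}\;,\quad
E\propto(J_{13}+J_{24})^2\frac{s^2}{tu}\;.
\]
Choose $q$ normal to the scattering plane in the centre of mass frame. All four $p_a\cdot q$ are then equal, so $J_{13}+J_{24}=0$, which is a radiation zero~\cite{BKB}. At the same point $J_{13}\cdot J_{24}=-t/(p_1\cdot q)^2$ and $J_{14}\cdot J_{23}=-u/(p_1\cdot q)^2$ are both positive. The third relation in Eq.~(\ref{eq:AB}) gives $\kappa^+=0$, and the first gives $\kappa^-=0$.

It follows that $F^E$ vanishes identically. The function $E$ does not, as a generic direction of $q$ shows, so Eq.~(\ref{eq:c}) gives $\epsilon_U=\epsilon_D=0$. Together with $\Lambda^\pm=0$ this means $\lambda=0$.

\emph{Step 5: two jets are not enough.} For $n\le1$ the $gg$ component is zero. For $n=2$ consider two quarks of different flavour, without integrating over the lepton angles. After averaging over lepton exchange, the lepton tensor is real and independent of $h$. A reflection both reverses the quark helicities and conjugates a product of tree amplitudes. The squared emissions from the two lines therefore average to $c_\tau X+c_{\tau'}Y$, and their interference to
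\[
\sum_h{\rm Re}\Big[\big(g_\tau^{Lh}g_{\tau'}^{Lh*}+g_\tau^{Rh}g_{\tau'}^{Rh*}\big)I_1+\big(g_\tau^{Lh}g_{\tau'}^{Rh*}+g_\tau^{Rh}g_{\tau'}^{Lh*}\big)I_2\Big]\;,
\]
with real functions $X,Y,I_1,I_2$ that do not depend on the couplings. Replacing the second quark by an antiquark exchanges $g_{\tau'}^{Lh}\leftrightarrow-g_{\tau'}^{Rh}$. The difference between the two channels is $(I_1+I_2)\sum_h{\rm Re}[(g_\tau^{Lh}+g_\tau^{Rh})(g_{\tau'}^{Lh}+g_{\tau'}^{Rh})^*]$, which is symmetric in $\tau$ and $\tau'$. Hence
\[
B^{(2)}_{ud}-B^{(2)}_{u\bar d}=B^{(2)}_{du}-B^{(2)}_{d\bar u}\;.
\]
This completes the proof of the proposition.

\subsection{Construction of the weights}\label{sec:weights}

Let $\theta\ge0$ be a smooth three-jet acceptance function. It has all the properties of an admissible weight except the condition on $\xi_i$, and it is positive at some Born configuration for each $x\in[x_0,1]^2$.

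Ordinary cuts allow this. For $E_{\rm cm}=13$~TeV and $x_0=0.02$ we have $\sqrt{\hat s}\ge260$~GeV and a centre of mass rapidity $|Y|<2$. Put an on-shell $Z$ at rest in the centre of mass frame, three transverse jets at azimuths $0^\circ,120^\circ,240^\circ$, and transverse leptons at $90^\circ,270^\circ$. The jets have $p_T>56$~GeV, the leptons have $p_T>45$~GeV, all rapidities equal $Y$, and all separations exceed $0.5$. In particular $\theta$ can be confined to the usual $Z$ mass window.

By the proposition, the $17\times17$ matrix
\[
G(x)=\int d\Phi_3\,\theta\,B^{(3)}B^{(3)T}
\]
is positive definite on $[x_0,1]^2$, so its inverse is smooth there. We extend $B^{(3)}$ smoothly from Born kinematics to the support of $\theta$, in any way that respects its symmetries. For a smooth vector function $h(x)$ that vanishes unless $x_1,x_2\ge x_0$, we define the admissible three-jet weight
\begin{equation}\label{eq:R}
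\cR h=\theta\;B^{(3)T}\,G(\xi)^{-1}\,h(\xi)\;.
\end{equation}
Eq.~(\ref{eq:born}) gives $K_0[\cR h]=h$. By section~\ref{sec:theory}, every kernel $K_l[w]$ of an admissible weight is an allowed $h$. \emph{Any kernel, of any order and multiplicity, can therefore be reproduced by a three-jet weight at Born level.}

We call a finite set of admissible weights $u_n$ a \emph{seed} if
\begin{equation}\label{eq:seed}
\sum_nK_0[u_n]=0\;,
\end{equation}
and we define its sensitivity as $\mathcal D=\sum_nn\int dx\,L\cdot K_0[u_n]$. Seeds are easy to find. Take $u_n=u\ge0$ for one $n\ne3$, and $u_3=-\cR K_0[u]$. Then $\mathcal D$ is $(n-3)$ times the positive Born coefficient of $W[u]$. Given a seed we define recursively
\begin{equation}\label{eq:rec}
v_l=-\cR\Big(\sum_nK_l[u_n]+\sum_{j=1}^{l-1}K_{l-j}[v_j]\Big)\;,\qquad l=1,\dots,N\;.
\end{equation}
These weights are admissible by induction. They are built from partonic cross sections only.

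\medskip
\noindent\textbf{Theorem.} \emph{For every seed, every $N\ge0$ and arbitrary PDFs, $\cS_N(\as)=O(\as^{N+1})$. If $\mathcal D\ne0$, then for small coupling $\cS_N$ has a unique root $\hat\alpha$ with $\hat\alpha/\as$ near one, and}
\begin{equation}\label{eq:main}
\hat\alpha=\as(\mu_R)\,\big[1+O(\as^{N+1})\big]\;.
\end{equation}

To prove this, insert Eq.~(\ref{eq:fact}) into Eq.~(\ref{eq:S}) with $\alpha=\as$:
\[
\cS_N(\as)=\sum_{l\ge0}\as^{\,l}\int dx\;L\cdot\Big(\sum_nK_l[u_n]+\sum_{j=1}^{\min(l,N)}K_{l-j}[v_j]\Big)\;.
\]
For $l=0$ the bracket vanishes by Eq.~(\ref{eq:seed}). For $1\le l\le N$ it vanishes by Eq.~(\ref{eq:rec}) and $K_0\cR=1$. This happens at each $x$ and in each channel, before any PDF is used. Next put $\alpha=\as e^y$. Uniformly for bounded $y$, and also after differentiating in $y$,
\[
\cS_N=\sum_ne^{-ny}\int dx\,L\cdot K_0[u_n]+O(\as)\;.
\]
At $y=0$ the value is $O(\as^{N+1})$ and the slope is $-\mathcal D+O(\as)$. There is thus exactly one zero in a fixed neighbourhood of $y=0$, and it lies at $y=O(\as^{N+1})$. This proves the theorem.

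The PDFs survive only in the coefficient of the neglected higher-order term. We have used neither a parametrisation, nor DGLAP evolution, nor the PDF sum rules. The bias found in Ref.~\cite{FK} arises because $\as$ can be traded against the PDFs, and for $\cS_N$ no such trade is possible at the order considered.

\subsection{Scale uncertainty}

The weights $v_l$ do not depend on the factorisation scale, nor on the choice among flavour-symmetric factorisation schemes. A change of either, at fixed $\mu_R$, convolves the total kernel of $\cS_N(\as)$ on each leg with an invertible operator $1+O(\as)$. It therefore preserves the condition that this kernel is $O(\as^{N+1})$. Since $K_0\cR=1$, that condition fixes the $v_l$ uniquely among weights of the form $\cR h$. The value of $\hat\alpha$ is thus exactly independent of $\mu_F$.

The dependence on $\mu_R$ remains, and enters through the $v_l$. Its variation, and the comparison of different seeds, can be used to estimate the remainder in Eq.~(\ref{eq:main}). The theorem fixes the order of this remainder but does not bound its coefficient. Seeds localised at different $\hat s$ measure the running of the coupling without assuming it in the evolution of the PDFs.

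\subsection{Non-perturbative corrections}\label{sec:np}

In the model of Dasgupta, Magnea and Salam~\cite{DMS}, the leading shift of a jet momentum is proportional to $1/R$ for hadronisation and to $R^2$ for the underlying event. The coefficients do not depend on $R$, but may depend on the flavour and kinematics of the jet. We can use these different powers to remove both terms. Take weights whose support has jet separations larger than $2R$, cluster each event with three radii, and form
\begin{equation}\label{eq:radii}
\overline W[w]=\tfrac13\big(-4\,W^{(R/2)}[w]+9\,W^{(R)}[w]-2\,W^{(2R)}[w]\big)\;.
\end{equation}
The coefficients sum to one, so the Born kernel is unchanged. The theorem therefore holds for $\overline W$, with the same combination of higher-order kernels in Eq.~(\ref{eq:rec}).

At Born level and to first order in the shifts, $W^{(R)}[w]$ changes by $A/R+A'R^2$, with $A$ and $A'$ independent of $R$. Both terms drop out of Eq.~(\ref{eq:radii}), since $-8+9-1=0$ and $-1+9-8=0$. This statement holds within the model. Terms of order $R$ and $R^4$, higher orders in $\as$ or in the shifts, and double parton scattering are not removed.

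\subsection{Experimental uncertainties}\label{sec:exp}

The equation $\cS_N=0$ is homogeneous in the measured cross sections, so the luminosity and any overall efficiency cancel exactly.

The jet energy scale can be fitted without reintroducing the PDFs, by applying the theorem to the familiar $Z$+jet balance. Suppose that the detector multiplies jet momenta by $\exp[\sum_j\delta_j\phi_j(p_T,y)]$, monotonically in $p_T$, with finitely many known smooth functions $\phi_j$ and unknown $\delta_j$. Let $u\ge0$ be a one-jet weight on whose Born support the $\phi_j$ are linearly independent, and which vanishes at small $p_T^{\ell\ell}$. Each weight
\[
u^{(j)}=\big(1-p_T^{\rm jet}/p_T^{\ell\ell}\big)\,\phi_j\,u
\]
vanishes on Born kinematics and is therefore a seed by itself. It gives a sum rule $\cS_N^{(j)}$, which we evaluate after correcting the jets with trial values of the $\delta_j$.

At the true parameters all the sum rules are $O(\as^{N+1})$. At lowest order $\cS_N^{(j)}$ has zero derivative in $\ln\alpha$. Its derivatives in the $\delta_{j'}$ form the Gram matrix of the $\phi_j$ with respect to a positive measure, which is invertible. The Jacobian of the full system is thus block triangular and invertible when $\mathcal D\neq0$. Solving the system gives $\as$ and the $\delta_j$ with the accuracy of Eq.~(\ref{eq:main}). Resolution effects, backgrounds and a flavour-dependent response still have to be corrected for in the usual way.

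\section{Results}

We first apply the theorem to the processes of Ref.~\cite{JM}. Let $u\ge0$ be an admissible two-jet weight with a non-zero Born cross section, and define
\[
\tilde u=\cR K_0[u]\;,\qquad v_1=\cR\big(K_1[\tilde u]-K_1[u]\big)\;.
\]
With the seed $u_2=u$, $u_3=-\tilde u$, the equation $\cS_1=0$ is linear and gives
\begin{equation}\label{eq:NLO}
\as(\mu_R)=\frac{W[\tilde u]}{W[u]+W[v_1]}\,\big[1+O(\as^2)\big]\;.
\end{equation}
This is a ratio of three- to two-jet rates in which the PDFs cancel identically through NLO. A four-jet seed gives a second determination. The kernels come from the NLO calculations~\cite{BH} that were already used in Ref.~\cite{JM}.

NNLO accuracy can be reached without an NNLO multi-jet calculation. Let $u\ge0$ be a zero-jet weight, which selects lepton pairs of mass $m\ge x_0E_{\rm cm}$. We place its support at values of $x$ for which one-jet events pass the cuts. Its Born kernel lies in the two $q\bar q$ classes. By the one-jet part of the proposition, the analogue of Eq.~(\ref{eq:R}) with a $6\times6$ matrix gives a one-jet weight $\tilde u$ with $K_0[\tilde u]=K_0[u]$. The seed $u_0=u$, $u_1=-\tilde u$ has $\mathcal D<0$, and Eq.~(\ref{eq:rec}) becomes
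\[
v_1=\cR\big(K_1[\tilde u]-K_1[u]\big)\;,\qquad
v_2=\cR\big(K_2[\tilde u]-K_2[u]-K_1[v_1]\big)\;.
\]
The equation $\cS_2=0$ is now quadratic. With $V=W[\tilde u]-W[v_2]$, the root of order $\as$ is
\begin{equation}\label{eq:NNLO}
\as(\mu_R)=\frac{V+\sqrt{V^2-4\,W[u]\,W[v_1]}}{2\,W[u]}\,\big[1+O(\as^3)\big]\;.
\end{equation}
The ingredients are Drell--Yan production at NNLO~\cite{DY}, $Z$+jet production at NNLO~\cite{Zj} and $Z+3$ jets at NLO~\cite{BH}. All three have been calculated.

The weights change sign, so the cancellation has a statistical cost. For any choice of weights this cost can be read off from the data. If $\omega_e(\alpha)$ is the contribution of event $e$ to $\mathcal L\,\cS_N(\alpha)$, Poisson statistics give $(\delta\hat\alpha)^2=\sum_e\omega_e^2/(\sum_e\partial_\alpha\omega_e)^2$ in the large-sample limit.

At leading order we can find the best seed in closed form, by the efficient-score argument of semiparametric statistics~\cite{Bickel}. We treat the multiplicities as independent Poisson samples with densities $\rho_n=\as^nL\cdot B^{(n)}>0$ in fixed fiducial regions. We use the three-jet sample, whose region contains the support of $\theta$, and at least one other. With $w_n=\as^{-n}u_n$,
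\[
\Big(\frac{\delta\hat\alpha}{\as}\Big)^2=\frac1{\mathcal L\,\mathcal D^2}\int dx\sum_n\int d\Phi_n\,\rho_nw_n^2\;.
\]
By Eq.~(\ref{eq:seed}), for any vector function $\beta(x)$,
\[
\mathcal D=\int dx\sum_n\int d\Phi_n\,\rho_n\,w_n\,w_n^\beta\;,\qquad
w_n^\beta=\frac{\as^n\,(nL-\beta)\cdot B^{(n)}}{\rho_n}\;.
\]
The Cauchy--Schwarz inequality, optimised over $\beta$, then gives
\begin{equation}\label{eq:info}
\Big(\frac{\delta\hat\alpha}{\as}\Big)^2\ge\frac1{\mathcal L\,\mathcal I}\;,\qquad
\mathcal I=\int dx\,\min_\beta\sum_n(nL-\beta)^TH_n\,(nL-\beta)\;,
\end{equation}
where $H_n=\as^{2n}\int d\Phi_n\,B^{(n)}B^{(n)T}/\rho_n$. The minimum is at $\beta_*=(\sum_nH_n)^{-1}\sum_nnH_nL$.

The weights $w_n^{\beta_*}$ satisfy Eq.~(\ref{eq:seed}), because $\sum_nH_n(nL-\beta_*)=0$, and they give equality in Eq.~(\ref{eq:info}). Admissible seeds come arbitrarily close: one smooths these weights at the edges of the regions and restores Eq.~(\ref{eq:seed}) with $\cR$. A trial PDF set and a trial coupling are needed for this optimisation. A wrong choice increases the variance but still gives a seed, so it causes no bias at the order considered.

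The information $\mathcal I$ is strictly positive. The matrix $H_3$ is positive definite, so the minimum could vanish only at $\beta=3L$. There each other multiplicity contributes $(n-3)^2L^TH_nL$, and $L^TH_nL=\int d\Phi_n\,\rho_n>0$. The leading-order statistical error therefore falls like $\mathcal L^{-1/2}$, with no floor from the PDFs. For the two- and three-jet samples,
\[
\mathcal I=\int dx\;L^TH_2\,(H_2+H_3)^{-1}H_3\,L\;.
\]
A statistical error of $0.0009$ on $\as\simeq0.118$ requires $\mathcal L\,\mathcal I\simeq1.7\times10^4$, that is $\mathcal I\simeq6$~fb for $3~{\rm ab}^{-1}$. This is about $10^{-3}$ of the fiducial $Z+3$ jets cross section per lepton flavour at 13~TeV~\cite{ATLAS13}. We have not computed $\mathcal I$, so we do not know whether this value is reached. Some channels are separated only by the $\gamma^*/Z$ line shape or by small interference terms, and cancelling them may add substantially to the variance.

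Table~\ref{tab:summary} summarises how each source of uncertainty in Ref.~\cite{JM} is affected.

\begin{table}
\caption{Uncertainties on $\as(M_Z)$ in the CT14 result of Ref.~\cite{JM}, and their status in the present extraction.\label{tab:summary}}
\begin{ruledtabular}
\begin{tabular}{lcl}
source & Ref.~\cite{JM} & this work\\\hline
PDF & $\pm0.0004$ & cancels to the order considered\\
bias from not refitting PDFs & not included & absent to the order considered\\
scale & ${}^{+0.0034}_{-0.0025}$ & no $\mu_F$ dependence, NNLO in $\mu_R$\\
non-perturbative & ${}^{+0.0023}_{-0.0019}$ & $1/R$ and $R^2$ terms cancel in the model of~\cite{DMS}\\
experimental & ${}^{+0.0023}_{-0.0022}$ & luminosity cancels, jet energy scale fitted\\
theory statistics & ${}^{+0.0019}_{-0.0018}$ & remains, through the kernels\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We have shown that $Z$+jets events determine the strong coupling constant without parton distributions, at any fixed order and assuming only collinear factorisation. The NLO and NNLO results are Eqs.~(\ref{eq:NLO}) and (\ref{eq:NNLO}). They need no external PDF set and no simultaneous fit, and they are independent of the factorisation scale and the luminosity.

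High multiplicity plays a role here that goes beyond the steep dependence on $\as$ exploited in Ref.~\cite{JM}. Three jets is the lowest multiplicity at which the Born matrix elements distinguish all 17 classes of channels, and this is what allows the PDF dependence to be cancelled at every order.

Whether the method can compete numerically with the best determinations depends on two quantities that we have not evaluated: the information $\mathcal I$ and the coefficient of the first neglected order. The first requires only tree-level integrals. A measurement would then need the kernels from existing programs and an analysis of weighted events, for which unbinned $Z$+jets measurements such as Ref.~\cite{ATLASunbinned} are a natural model.

\end{document}
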